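# Vortex energies of the XY model on irregular and random triangulations of a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari and Segatti derived the first-order Γ-expansion of the XY energy on a triangulated surface for meshes that are quasi-uniform, weakly acute and asymptotically scale invariant. We remove all three hypotheses and assume only a bound on circumradii. The expansion always holds along a subsequence, and the core energy is the Γ-limit of a scalar pinning potential. We identify this limit for subdivision meshes, and compute it in closed form for random Delaunay meshes. In particular, on the convex hull of $n$ uniform random points of the unit sphere, the least energy of a unit tangent field is almost surely
$$\pi\log n-\pi\log\log n+2\pi+o(1).$$

## 1. Introduction

### 1.1 The model

Let $M\subset\mathbb R^3$ be a smooth, closed, connected, oriented surface, and let $\Pi$ be the nearest-point projection onto $M$. Let $\varepsilon=\varepsilon_n\to0$. Let $\mathcal T_n$ be finite simplicial complexes of nondegenerate flat triangles whose vertices, called *nodes*, lie on $M$. Our only standing hypothesis is:

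**(M)** $\Pi$ maps the union $M_n$ of the triangles homeomorphically onto $M$, and every triangle has circumradius at most $\Lambda\varepsilon_n$.

Triangles may be arbitrarily small, angles may approach $0$ or $\pi$, and valences may be unbounded.

Let $L\subset M\times\mathbb R^m$ be a smooth oriented plane bundle with Euler number $\chi$. A *discrete field* assigns a unit vector $v(p)\in L_p$ to each node $p$. A *spin field* assigns a unit complex number to each node. We extend both affinely to the triangles and regard them as functions on $M$ by means of $\Pi$. The XY energy is
$$E_n(v)=\frac12\int_{M_n}|\nabla v|^2=\frac12\sum_{\text{edges }pq}\kappa_{pq}|v(p)-v(q)|^2 .$$
The cotangent weights $\kappa_{pq}$ may be negative. The model of [CS] is $L=TM$. The bundle of traceless symmetric tangent tensors gives nematics with half-integer defects.

### 1.2 What was known

For $L=TM$, Canevari and Segatti [CS, Theorem A] found the Γ-limit of $E_n/|\log\varepsilon|$ under three hypotheses:

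- (H1) quasi-uniformity: diameters are comparable to $\varepsilon$ and angles are bounded below;
- (H2) weak acuteness: $\kappa_{pq}\ge0$;
- (H3) $\Pi:M_n\to M$ is uniformly bi-Lipschitz.

Note that (H1) and (H3) imply (M). Their Theorem B identifies the next order as a renormalized energy plus core energies. It also requires:

- (H4) around every $x\in M$, the mesh, read in normal coordinates and dilated by $1/\varepsilon$, is within $o(1/|\log\varepsilon|)$ of a fixed planar triangulation.

To our knowledge this is still the best result for discrete models on surfaces. First-order expansions are also known for the planar square and triangular lattices [ADGP, DL], and for continuum models in the plane [BBH] and on surfaces [IJ, BC]. The XY model on Poisson–Voronoi graphs has been studied at positive temperature [DG]. We know of no expansion of vortex energies on random meshes.

Removing (H4) is essential. We show in Proposition 9 that (H4), as formulated in the arXiv version of [CS], is incompatible with (H1) and (H3).

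### 1.3 Notation

Write $D(u;U)=\frac12\int_U|\nabla u|^2$ for $U\subset M$. This quantity is conformally invariant.

For $b\in M$ fix a positively oriented conformal chart $x_b$ with $x_b(b)=0$ and $dx_b(b)$ an isometry. By uniformization we can choose these charts to depend smoothly on $b$, up to rotations. Put $B_r(b)=\{|x_b|<r\}$ for $r\le r_0$, and $\zeta_b=x_b/|x_b|$. When $b_n\to a$, we choose the rotations so that $x_{b_n}\to x_a$.

A *frame* over a disc is a smooth family of orientation-preserving linear isometries $F(x):\mathbb C\to L_x$. Its connection form is $A=\langle F i,d(F1)\rangle$. The curvature $\kappa=-dA$ does not depend on the frame, and $\int_M\kappa=2\pi\chi$. Let $J_x$ be the orthogonal projection onto $L_x$ followed by rotation through $\pi/2$. Put
$$j(v)=\langle Jv,dv\rangle,\qquad \omega(v)=dj(v)+\kappa .$$
For complex-valued $z$, put $j(z)=\operatorname{Im}(\bar z\,dz)$.

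Convergence of the vorticities $\omega(v_n)$ or $dj(z_n)$ always means flat convergence. That is, it is uniform over test functions with supremum and Lipschitz constant at most $1$, vanishing on the boundary when we work on a disc. Under the hypotheses of [CS] and a logarithmic energy bound, their discrete vorticity differs from $dj(v_n)$ by $o(1)$ in this sense [CS, §4.5].

Let $\mathcal V_K$ be the set of unit sections $v\in H^1_{\rm loc}(M\setminus\{a_1,\dots,a_K\})$, with distinct points $a_k$, such that near each $a_k$
$$v=F\big(\zeta_{a_k}^{d_k}e^{i\varphi_k}\big),\qquad d_k=\pm1,\quad\varphi_k\in H^1 .$$
Put $\mu_v=\sum d_k\delta_{a_k}$. The renormalized energy is
$$W(v)=\lim_{r\to0}\Big[D\Big(v;M\setminus\bigcup_kB_r(a_k)\Big)-\pi K|\log r|\Big].$$
For $L=TM$ this is the renormalized energy of [CS], including its extrinsic part.

Finally, choose $R_n\to\infty$ with $R_n\le\varepsilon_n^{-1/2}$, and put $r_n=R_n\varepsilon_n$. The *pinning potential* is
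$$\gamma_n(b)=\min D\big(z;B_{2r_n}(b)\big)-\pi\log(2R_n).\tag{1}$$
The minimum is over spin fields $z$ equal to $\zeta_b$ at the nodes of $B_{3r_n}(b)\setminus B_{r_n}(b)$. It does not involve $L$.

### 1.4 New results

**Theorem 1.** Assume (M), and let $K\ge0$ be an integer.

1. If $E_n(v_n)\le\pi K|\log\varepsilon|+C$, then along a subsequence $\omega(v_n)\to2\pi\mu$. Here $\mu=\sum d_k\delta_{a_k}$ with $d_k\in\mathbb Z$, $\sum d_k=\chi$ and $\sum|d_k|\le K$. If $\sum|d_k|=K$, a further subsequence of $v_n$ converges to some $v\in\mathcal V_K$ with $\mu_v=\mu$. The convergence is strong in $L^2$ and weak in $H^1_{\rm loc}(M\setminus\operatorname{spt}\mu)$.

2. We have $\liminf_n\inf_M\gamma_n>-\infty$. A subsequence of $\gamma_n$ Γ-converges on $M$ to a lower semicontinuous function $\gamma:M\to(-\infty,+\infty]$. This convergence and its limit do not depend on $(R_n)$. Under (H1), $\gamma$ is bounded.

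3. Suppose that $\gamma_n$ Γ-converges to $\gamma$, and let $v\in\mathcal V_K$. If $v_n\to v$ in $L^2$ and $\omega(v_n)\to2\pi\mu_v$, then
$$\liminf_n\big[E_n(v_n)-\pi K|\log\varepsilon|\big]\ge W(v)+\sum_{k=1}^K\gamma(a_k).$$
For some such sequence the bracket converges to the right-hand side.

4. Conversely, assume (H1), $K\ge1$ and $\mathcal V_K\ne\emptyset$. If $E_n-\pi K|\log\varepsilon|$ has a Γ-limit on $\mathcal V_K$ for the convergence in part 3, then $\gamma_n$ Γ-converges.

In the situation of part 3, if $\gamma$ is finite at $|\chi|$ or more points, parts 1 and 3 give
$$\min E_n=\pi|\chi||\log\varepsilon_n|+\min_{v\in\mathcal V_{|\chi|}}\Big[W(v)+\sum_k\gamma(a_k)\Big]+o(1).\tag{2}$$

The next two theorems identify $\gamma$, with convergence of the whole sequence. The *restricted Delaunay triangulation* of a finite subset of $M$ consists of the triangles whose vertices are sample points lying on a sphere that is centred on $M$ and has no sample point inside. For a dense sample of $S^2$ it is the boundary of the convex hull.

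**Theorem 2 (random meshes).** Let $X_1,X_2,\dots$ be independent points of $M$ with a continuous positive probability density $f$. Let $\mathcal T_n$ be the restricted Delaunay triangulation of $X_1,\dots,X_n$, and let $\varepsilon_n=\sqrt{(\log n)/n}$. Almost surely, (M) holds for large $n$ and $\gamma_n$ Γ-converges to
$$\gamma(a)=\pi+\frac\pi2\log\big(\pi f(a)\big).$$
For the unit sphere, $L=TS^2$ and the uniform density, almost surely
$$\min E_n=\pi\log n-\pi\log\log n+2\pi+o(1).\tag{3}$$

The $\log\log n$ term arises because a vortex saves energy by sitting in one of the largest holes of the sample. Interlacing meshes with two different densities shows that Theorem 1(2) needs a subsequence in general.

Next, let $Q$ be a closed simplicial surface made of unit equilateral triangles. Let $\Phi:Q\to M$ be a homeomorphism that is a smooth embedding on each closed face. Subdivide each face into $n^2$ equilateral triangles. Let $\mathcal T_n$ be spanned by the images of their vertices, and put $\varepsilon_n=1/n$.

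The tangent cone of $Q$ at $\Phi^{-1}(a)$ is a plane, two half-planes, or a union of sectors. It is tiled by unit triangles in the pattern of the subdivision. The piecewise linear map $d\Phi$ carries this tiling to a triangulation $S_a$ of $T_aM\cong\mathbb C$. Define $\gamma_R(S_a,\beta)$ by (1) for this planar mesh, with $\varepsilon=1$, radius $R$ and centre $\beta$.

**Theorem 3 (subdivision meshes).** If these meshes satisfy (M), then $\gamma_n$ Γ-converges to the bounded function
$$\gamma(a)=\lim_{R\to\infty}\ \inf_{\beta\in\mathbb C}\gamma_R(S_a,\beta).$$

This covers the cubed sphere and the icosphere of [CS]. For these, (M) holds because $\Pi$ is the radial projection.

**Sources of the methods.** The lower bounds build on the ball construction of Jerrard [Je] and Sandier [Sa], and on Sandier's integration over level sets. Selecting an annulus of small excess follows [ADGP], and divergence-free frames are used as in [IJ, BC]. The main additions are a nonlinear interpolation estimate for thin triangles, a gluing argument valid on any mesh satisfying (M), and a sharp vortex inequality.

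Below, $C$ and $c$ denote positive constants independent of $n$, and $n$ is always large.

## 2. Interpolation on thin triangles

Let $I$ denote affine interpolation at the nodes. For functions $G=G(x)$, estimate (4) is the known circumradius estimate; see [KT].

**Lemma 4.** Let $T$ be a triangle with vertices $p_k$, barycentric coordinates $\lambda_k$ and circumradius $R_T$. Let $u$ be an affine vector-valued function with $|u(p_k)|=1$. Let $G(x,y)$ be $C^2$ on $T\times\{|y|\le1\}$, and put $g(x)=G(x,u(x))$. Then, with constants independent of the shape of $T$,
$$|\nabla(Ig-g)|\le C\big(R_T\|G_{xx}\|_\infty+R_T\|G_{xy}\|_\infty|\nabla u|+\|G_{yy}\|_\infty|\nabla u|\big),\tag{4}$$
$$0\le1-|u(x)|^2\le|\nabla u|^2\sum_k\lambda_k(x)|p_k-x|^2,\tag{5}$$
$$\int_T(1-|u|^2)^2\le CR_T^2\int_T\big|\nabla|u|\big|^2.\tag{6}$$

*Proof.* Let $N$ be the bracket in (4). Since $\nabla g=G_x+G_y\nabla u$, the oscillation of $\nabla g$ on $T$ is at most $CN$.

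Let $p_0p_1$ be the longest side, of length $\ell$. Along it, the derivative of $Ig$ is the mean of the derivative of $g$. This proves (4) in that direction.

Let $q=\alpha_0p_0+\alpha_1p_1$ be the foot of the altitude from $p_2$, where $\alpha_k\ge0$ and $\alpha_0+\alpha_1=1$. Put $h=|q-p_2|$. By Cauchy–Schwarz,
$$\sum_{k=0,1}\alpha_k|p_k-p_2|^2=\alpha_0\alpha_1\ell^2+h^2\le|p_0-p_2||p_1-p_2|=2R_Th .$$
Because the nodal values are unit vectors,
$$\sum_{k=0,1}\alpha_k|u(p_k)-u(p_2)|^2=2u(p_2)\cdot\big(u(p_2)-u(q)\big)\le2h|\nabla u| .$$
Taylor's formula for $G$ at $(p_2,u(p_2))$ therefore gives
$$Ig(q)-g(p_2)=\nabla g(p_2)(q-p_2)+O(hN).$$
This proves (4) in the perpendicular direction.

Estimate (5) follows from $1-|u(x)|^2=\sum\lambda_k|u(p_k)-u(x)|^2$.

For (6), note that $1-|u|^2$ is a quadratic polynomial vanishing at the vertices. On a reference triangle, the $L^2$ norm of such a polynomial is bounded by a constant times that of its gradient. The affine map onto $T$ has norm at most $CR_T$, and $|\nabla|u|^2|\le2|\nabla|u||$. ∎

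We apply the lemma to functions on $M$ by composing them with $\Pi$. Three consequences will be used.

**Metric distortion.** The signed distance to $M$ vanishes at the nodes, so by (4) its gradient along each triangle is $O(\varepsilon)$. Hence $d\Pi$ is an isometry up to $O(\varepsilon)$ on each triangle, and
$$E_n(v)=(1+O(\varepsilon))D(v;M).$$
Under a logarithmic energy bound, the difference is $o(1)$. Also, (5) gives, for every spin field,
$$1-|z|^2\le C\varepsilon|\nabla z|.\tag{7}$$

**The standard vortex.** Where $|x_b|\ge C\varepsilon$,
$$|\nabla(I\zeta_b-\zeta_b)|\le\frac{C\varepsilon}{|x_b|^2},\qquad|I\zeta_b-\zeta_b|\le\frac{C\varepsilon^2}{|x_b|^2}.\tag{8}$$
Thus $D(I\zeta_b;B_s(b)\setminus B_r(b))=\pi\log(s/r)+O(\varepsilon/r)$ for $s>r\ge C\varepsilon$.

**Frames.** In a frame, a discrete field $v$ corresponds to the spin field $z$ with $v=Fz$ at the nodes. We have $v=Fz+O(\varepsilon)$, and (4) gives $\nabla v=\nabla(Fz)+O(\varepsilon(1+|\nabla z|))$. In particular $|\nabla z|\le C(1+|\nabla v|)$. Expanding and using (7),
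$$|\nabla v|^2=|\nabla z|^2+2A\cdot j(z)+|(\nabla F)z|^2+O\big(\varepsilon(1+|\nabla z|^2)\big),\tag{9}$$
$$j(v)=j(z)+A+O\big(\varepsilon(1+|\nabla z|)\big).\tag{10}$$

## 3. Growing convex sets and a sharp inequality

We grow convex sets instead of balls, so that no constant is lost in passing from a curve to a set covering it.

**Lemma 5.** Consider finitely many compact convex planar sets with nonempty interiors and total perimeter at most $P$. There are finite families $\mathcal Z_\lambda$, $\lambda\ge1$, of disjoint compact convex sets with the following properties.

- The total perimeter of $\mathcal Z_\lambda$ is at most $\lambda P$.
- The unions $U_\lambda$ increase with $\lambda$ and contain the given sets.
- For large $\lambda$, $U_\lambda$ is the closed $s$-neighbourhood of one fixed convex set, and $s\to\infty$ as $\lambda\to\infty$.
- Let $\Omega$ be the plane, or a disc with $\partial\Omega\cap U_N=\emptyset$. If $u:\overline\Omega\setminus U_1\to S^1$ is locally Lipschitz, then
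$$D(u;\Omega\cap U_N\setminus U_1)\ge\pi\int_1^N\sum_{Z\in\mathcal Z_\lambda,\ Z\subset\Omega}\deg(u,\partial Z)^2\,\frac{d\lambda}\lambda.\tag{11}$$

*Proof.* Whenever two sets meet, replace them by the convex hull of their union. In each direction its width is at most the sum of their widths. By Cauchy's formula the total perimeter does not increase.

Between mergers, replace each set by its $s$-neighbourhood, choosing $s$ for each set so that its perimeter $\ell$ grows in proportion to $\lambda$. Then $2\pi\,ds=d\ell=\ell\,d\lambda/\lambda$. There are finitely many mergers, and eventually one set remains.

On a curve of length $\ell$ on which $u$ has degree $d$, we have $\frac12\int|\nabla u|^2\ge2\pi^2d^2/\ell$. The regions swept out are disjoint, so integration in $s$ gives (11). ∎

**Proposition 6.** Let $B_R\subset\mathbb C$ be the disc of radius $R$ about $0$. Let $z\in H^1(B_R;\mathbb C)$ equal $x/|x|$ on $\partial B_R$. For every bounded continuous $g:[0,\infty)\to[0,\infty)$,
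$$\frac12\int_{B_R}\big(|\nabla z|^2+g(|z|)^2\big)\ge\pi\log R+\frac{3\pi}2+2\pi\int_0^1t\log g(t)\,dt.\tag{12}$$

*Proof.* By density, assume that $z$ is smooth and equals $x/|x|$ near $\partial B_R$. Extend it by $x/|x|$ to the plane. Put
$$\rho=|z|,\qquad u=z/\rho,\qquad P(t)=\mathcal H^1(\{\rho=t\}),\qquad\Theta(t)=D(u;B_R\cap\{\rho>t\}).$$

Let $t\in(0,1)$ be a regular value of $\rho$. The convex hulls of the curves forming $\{\rho=t\}$ cover $\{\rho\le t\}$ and have total perimeter at most $P(t)$. Apply Lemma 5 to them. The degrees sum to $1$, so the sum in (11) is at least $1$.

For large $N$, let $\ell\le NP(t)$ be the perimeter of $U_N$. Then $U_N\subset B_{\ell/2\pi+C}$ with $C$ independent of $N$. Therefore
$$\pi\log\frac{\ell}{P(t)}\le\Theta(t)+\pi\log\frac{\ell/2\pi+C}{R}.$$
Letting $N\to\infty$ gives $\Theta(t)\ge\pi\log(2\pi R/P(t))$.

Now use $|\nabla z|^2=|\nabla\rho|^2+\rho^2|\nabla u|^2$, the inequality $\frac12(|\nabla\rho|^2+g(\rho)^2)\ge g(\rho)|\nabla\rho|$, and the coarea formula. The left side of (12) is at least $\int_0^1(gP+2t\Theta)\,dt$. Minimizing over $P>0$ gives
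$$gP+2\pi t\log\frac{2\pi R}{P}\ge2\pi t\Big(1+\log\frac{Rg}{t}\Big).$$
Integration in $t$ proves (12). ∎

Letting $g$ increase to a multiple of $\mathbf 1_{[0,1)}$ and optimizing gives
$$D(z;B_R)\ge\pi+\frac\pi2\log\frac{\pi R^2}{|\{|z|<1\}|}.$$
Equality holds for $z=x/\max(|x|,r)$, $0<r\le R$. This explains the constant in Theorem 2. For the usual Ginzburg–Landau potential, minimality of the radial vortex in a disc was proved recently [CLWY, IN]; we do not use those results.

## 4. The energy of one vortex

**Proposition 7.** Let $\sigma\le r_0/2$. Let $z_n$ be spin fields with $D(z_n;B_\sigma(a))\le C|\log\varepsilon|$ and $dj(z_n)\to2\pi d\,\delta_a$ on $B_\sigma(a)$, where $d\in\mathbb Z\setminus\{0\}$.

(a) There is a constant $C_d$, independent of $s$, such that for every $s\in(0,\sigma]$,
$$\liminf_n\big[D(z_n;B_s(a))-\pi|d|\log(s/\varepsilon)\big]\ge-C_d .$$

(b) Suppose that $|d|=1$ and $D(z_n;B_\sigma(a))\le\pi|\log\varepsilon|+C$. There are points $b_n\to a$, independent of the choice of $(R_n)$, such that for every $s\in(0,\sigma/8)$,
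$$\liminf_n\big[D(z_n;B_s(a))-\pi\log(s/\varepsilon)-\gamma_n(b_n)\big]\ge0 .$$

*Proof of (a).* Work in the chart $x_a$. Write $z=z_n$, $\rho=|z|$, $u=z/\rho$ and $t_n=1-\varepsilon^{1/3}$.

For all $r\in(s/4,s/2)$ outside a set of measure $o(1)$, we have $\int_{\partial B_r}|\nabla z|^2\le|\log\varepsilon|^2$. On such a circle, (7) gives $\|1-\rho^2\|_{L^2}\le C\varepsilon|\log\varepsilon|$. The one-dimensional Sobolev inequality then gives $\max(1-\rho^2)^2\le C_s\varepsilon|\log\varepsilon|^2$. Thus $\rho>t_n$ on the circle, and
$$\int_{\partial B_r}j(z)=2\pi\deg(u,\partial B_r)+o(1).$$
Testing the vorticity with radial functions shows that the left side converges to $2\pi d$ in $L^1(dr)$. Hence the set $\mathcal G$ of radii in $(s/4,s/2)$ for which $\rho>t_n$ on $\partial B_r$ and the degree is $d$ has measure $s/4-o(1)$.

For $t\in(0,t_n)$ put
$$P(t)=\varepsilon+\mathcal H^1\big(\{\rho=t\}\cap\overline B_{s/2}\big),\qquad N(t)=\frac{s}{100P(t)},$$
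$$\Theta(t)=D(u;B_{s/2}\cap\{\rho>t\}),\qquad\Xi(t)=\Theta(t)-\pi|d|\log N(t).$$
We claim that $\Xi(t)\ge0$. This is clear if $N(t)\le1$.

If $N(t)>1$, cover the compact level set by finitely many discs whose radii sum to at most $P(t)$, and apply Lemma 5. At $\lambda=N(t)$ the diameters sum to less than $s/20$. So some circle $\partial B_r$ with $r\in\mathcal G$ avoids $U_{N(t)}$. Put $\Omega=B_r$. The set $\overline\Omega\setminus U_1$ is connected and avoids $\{\rho=t\}$, so $\rho>t$ on it. The degrees $d_Z$ of the sets inside $\Omega$ sum to $d$. By (11),
$$\Xi(t)\ge\pi\int_1^{N(t)}\Big(\sum_{Z\in\mathcal Z_\lambda,\ Z\subset\Omega}d_Z^2-|d|\Big)\frac{d\lambda}\lambda\ge0.\tag{13}$$

Next apply the coarea formula, Cauchy–Schwarz, and (6) on the triangles meeting $B_{s/2}$. This gives
$$\int_0^1(1-t)P(t)\,dt\le\varepsilon+C\varepsilon\int_{B_s}|\nabla\rho|^2 .$$
We also have
$$D(z;B_s)\ge\frac12\int_{B_s}|\nabla\rho|^2+\int_0^{t_n}2t\,\Theta(t)\,dt .$$
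Use half of the first term to control $\int(1-t)P/\varepsilon$. For $X=P/\varepsilon\ge1$ and any fixed $c>0$,
$$c(1-t)X-2\pi|d|\log X\ge-C\big(1+|\log(1-t)|\big),$$
and the right side is integrable. We obtain
$$D(z;B_s)\ge\pi|d|\,t_n^2\log\frac s\varepsilon-C_d+\frac14\int_{B_s}|\nabla\rho|^2+\int_0^{t_n}\Big(2t\,\Xi(t)+c(1-t)\frac{P(t)}\varepsilon\Big)dt.\tag{14}$$
Since $(1-t_n^2)|\log\varepsilon|\to0$, part (a) follows.

*Proof of (b).* By conjugation, assume $d=1$.

**Step 1: locating the vortex.** Use (14) with $s=\sigma$. Together with (6) it gives
$$\int_{B_{\sigma/2}(a)}(1-\rho^2)^2\le C\varepsilon^2.\tag{15}$$
It also gives a level $t\in(1/4,1/2)$ with $P(t)\le C\varepsilon$ and $\Xi(t)\le C$.

The bracket in (13) is a nonnegative integer, so it vanishes for some $\lambda\le C$. Thus, in a disc $\Omega\supset B_{\sigma/4}(a)$, we have $\rho>1/4$ outside disjoint convex sets of total perimeter at most $C\varepsilon$. Exactly one of these sets has nonzero degree, and that degree is $1$. Choose $b_n$ in this set.

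For any fixed small $s$ and large $n$, some circle $\partial B_r(a)$ with $r\in\mathcal G\subset(s/4,s/2)$ avoids all these sets. It has degree $1$, so it encloses $b_n$. Hence $b_n\to a$.

**Step 2: an annulus of small excess.** From now on use the chart $x=x_{b_n}$, with discs centred at $b_n$. Put $\zeta=\zeta_{b_n}$ and $y=\bar\zeta z$.

For all $r\le\sigma/8$ outside a set of measure $C\varepsilon$, the circle $\partial B_r$ avoids the convex sets. On such a circle, $y=\rho e^{i\psi}$ with $\rho>1/4$ and $\psi$ single-valued. With $\psi'$ the arclength derivative,
$$|\nabla z|^2=|\nabla y|^2+\frac2r\rho^2\psi'+\frac{\rho^2}{r^2}.$$
Since $\int\psi'=0$ and $|\psi'|\le4|\nabla y|$, Young's inequality gives
$$\int_{\partial B_r}\Big(|\nabla z|^2-\frac1{r^2}\Big)\ge\int_{\partial B_r}\Big(\frac12|\nabla y|^2-C\frac{1-\rho^2}{r^2}\Big).$$
On the exceptional circles use $|\nabla z|^2\ge\frac12|\nabla y|^2-r^{-2}$. Integrate in $r$, using (15) and Cauchy–Schwarz. For $\varepsilon\le s_1<s_2\le\sigma/8$ we get
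$$D(z;B_{s_2}\setminus B_{s_1})\ge\pi\log\frac{s_2}{s_1}+\frac12D(y;B_{s_2}\setminus B_{s_1})-C\frac\varepsilon{s_1}.\tag{16}$$

In particular $D(y;B_{\sigma/8}\setminus B_\varepsilon)\le C$. By the pigeonhole principle there is $\ell\in[\sqrt{R_n}\,\varepsilon,\ r_n/8]$ such that $D(y;\mathcal A)\to0$, where $\mathcal A=B_{8\ell}\setminus B_\ell$. By Poincaré's inequality and (15), after multiplying $z$ by a unit constant,
$$\ell^{-2}\int_{\mathcal A}|y-1|^2\to0 .$$

Let $w=I(\bar\zeta z)$. Then $|w-y|\le C\varepsilon/\ell$, and (4) gives $|\nabla(w-y)|\le C(\varepsilon\ell^{-2}+\varepsilon\ell^{-1}|\nabla z|)$ on $\mathcal A$. Since $\varepsilon/\ell\to0$,
$$\int_{\mathcal A}\big(|\nabla w|^2+\ell^{-2}|w-1|^2\big)\to0.\tag{17}$$

**Step 3: gluing.** By (17), Fubini's theorem and the one-dimensional Sobolev inequality, $\operatorname{Re}w>0$ on some circle $\Sigma=\partial B_r$ with $2\ell<r<3\ell$.

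Fix a smooth $\tau:\mathbb C\to\mathbb R$ with $\tau(e^{i\theta})=\theta$ for $|\theta|\le\pi/2$. Let $\vartheta$ be a cutoff equal to $1$ on $B_{4\ell}$ and to $0$ outside $B_{5\ell}$, with $|\nabla^k\vartheta|\le C\ell^{-k}$. Put
$$w'=I\big(e^{i\vartheta\tau(w)}\big).$$
Define a spin field $z'$ by $z'=z$ at nodes inside or on $\Sigma$, and $z'=\zeta w'$ at nodes outside $\Sigma$. The two formulas agree at the nodes near $\Sigma$ where $\operatorname{Re}w>0$.

*On every triangle, one of the two formulas holds at all three vertices.* This is clear if the triangle does not meet $\Sigma$. If it does, its subset $\{\operatorname{Re}w\le0\}$ is connected, because $w$ is affine, and avoids $\Sigma$. So all vertices at which the formulas could disagree lie on the same side of $\Sigma$.

On $\mathcal A$, two applications of (4) give
$$|\nabla w'|\le C\big(|\nabla w|+\ell^{-1}|w-1|+\varepsilon\ell^{-2}\big),\qquad|\nabla I(\zeta w')|\le|x|^{-1}+C\big(|\nabla w'|+\varepsilon\ell^{-2}\big).$$
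Also $|\nabla z|\le|x|^{-1}+|\nabla y|$. Hence $D(z';\mathcal A)\le\pi\log8+o(1)$.

The field $z'$ equals $z$ on $B_\ell$, equals $I\zeta$ outside $B_{8\ell}$, and is admissible in (1). By (8),
$$\gamma_n(b_n)\le D(z;B_\ell)-\pi\log(\ell/\varepsilon)+o(1).$$
Combine this with (16) for $s_1=\ell$ and $s_2=s'<s$. Since $B_{s'}(b_n)\subset B_s(a)$ for large $n$, letting $s'\uparrow s$ proves (b). ∎

**Lemma 8.** Suppose $b_n\to a$ and $\gamma_n(b_n)\le C$. Extend a minimizer in (1) by the nodal values $\zeta_{b_n}$, and call the result $z_n^*$. For every $s\le r_0/2$,
$$D(z_n^*;B_s(a))=\pi\log(s/\varepsilon)+\gamma_n(b_n)+o(1).\tag{18}$$
Moreover $z_n^*\to\zeta_a$ in $H^1_{\rm loc}$ away from $a$, and $j(z_n^*)\to j(\zeta_a)$ in $L^1(B_s(a))$. In particular $dj(z_n^*)\to2\pi\delta_a$.

*Proof.* The first two claims follow from (8). Outside $B_{2r_n}(b_n)$ we have the equi-integrable bound $|j(z_n^*)|\le C/|x_{b_n}|$. Inside it, $\int|j(z_n^*)|\le Cr_n|\log\varepsilon|^{1/2}\to0$. ∎

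## 5. Proof of Theorem 1

We use the following compactness theorem of Jerrard and Soner [JS]. Suppose that on a planar disc
$$\int\big(|\nabla z_n|^2+\varepsilon^{-2}(1-|z_n|^2)^2\big)\le C|\log\varepsilon| .$$
Then a subsequence of $dj(z_n)$ converges, on every smaller disc, to $2\pi$ times a finite sum of Dirac masses with integer weights.

**Part 1.** Cover $M$ by finitely many discs with frames. By (7) the theorem applies to the corresponding spin fields. By (10), $\omega(v_n)-dj(z_n)\to0$ on each disc. A partition of unity gives $\omega(v_n)\to2\pi\sum d_k\delta_{a_k}$ along a subsequence, with distinct $a_k$ and $d_k\neq0$. Testing with $1$ gives $\sum d_k=\chi$.

Choose discs $B^k=B_\sigma(a_k)$ with disjoint closures, and put $M'=M\setminus\bigcup B^k$. On $B^k$ choose a frame such that, in the chart,
$$A=\nabla^\perp\xi_k=(-\partial_2\xi_k,\partial_1\xi_k),\qquad\xi_k=0\text{ on }\partial B^k .$$
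To obtain it, start from any frame, solve $\Delta\xi_k=\operatorname{curl}A$ with zero boundary values, and rotate the frame to remove the exact form $A-\nabla^\perp\xi_k$.

Let $z_n^k$ be the spin field of $v_n$ in this frame. Then
$$\int_{B^k}A\cdot j(z_n^k)=-\int_{B^k}\xi_k\,dj(z_n^k)\to-2\pi d_k\xi_k(a_k).$$
Put $Y_k(z)=-2\pi d_k\xi_k(a_k)+\frac12\int_{B^k}|(\nabla F)z|^2$. This functional is continuous in $L^2$ and bounded for $|z|\le1$. By (9),
$$E_n(v_n)=D(v_n;M')+\sum_k\big[D(z_n^k;B^k)+Y_k(z_n^k)\big]+o(1).\tag{19}$$
Proposition 7(a) now gives $\sum|d_k|\le K$.

Suppose that equality holds. For $s<\sigma$, the same proposition gives
$$\limsup_n\Big[D(v_n;M')+\sum_kD\big(z_n^k;B^k\setminus B_s(a_k)\big)\Big]\le\pi K|\log s|+C,\tag{20}$$
with $C$ independent of $s$. So a subsequence converges weakly in $H^1_{\rm loc}$ away from the $a_k$, and strongly in $L^2(M)$ because $|v_n|\le1$. By (7) the limit $v$ is a unit section.

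Write $v=Fz^k$ on $B^k$. Testing the vorticity with a radial cutoff shows that $z^k$ has degree $d_k$ around $a_k$. Hence $z^k=\zeta_{a_k}^{d_k}e^{i\varphi_k}$ with $\varphi_k$ single-valued, and
$$D\big(z^k;B^k\setminus B_s(a_k)\big)=\pi d_k^2\log(\sigma/s)+D\big(\varphi_k;B^k\setminus B_s(a_k)\big).\tag{21}$$
Compare with (20) and let $s\to0$. We get $\sum d_k^2\le\sum|d_k|$, so $|d_k|=1$, and then $\nabla\varphi_k\in L^2(B^k)$. Thus $v\in\mathcal V_K$.

**Part 2.** If $\gamma_n(b_n)\to-\infty$ along a subsequence, we may assume $b_n\to a$. Then Lemma 8 contradicts Proposition 7(a). This proves the lower bound. Every sequence of functions on a separable metric space has a Γ-convergent subsequence, and its limit is lower semicontinuous.

Now let $b_n\to a$ with $\gamma_n(b_n)\le C$, and apply Proposition 7(b) to $z_n^*$. We obtain points $b_n'\to a$ with the following property. For every other admissible sequence $(R_n')$, with potential $\gamma_n'$,
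$$\gamma_n'(b_n')\le\gamma_n(b_n)+o(1).\tag{22}$$
By symmetry, Γ-limits of $\gamma_n$ and $\gamma_n'$ along a common subsequence coincide. This proves independence of $(R_n)$.

Under (H1), every spin field satisfies $|\nabla z|\le C/\varepsilon$. Testing (1) with $I\zeta_b$, with any unit value at $b$, and using (8) gives $\gamma_n\le C$.

**Part 3.** For $v\in\mathcal V_K$, choose discs and frames as above. The computation leading to (19), together with (21), gives
$$W(v)=D(v;M')+\sum_k\big[\pi\log\sigma+D(\varphi_k;B^k)+Y_k(z^k)\big].\tag{23}$$

For the lower bound, pass to a subsequence realizing the lower limit. We may assume that this limit is not $+\infty$, so the proof of part 1 applies. By (19) and Proposition 7(a), each $z_n^k$ satisfies the hypothesis of Proposition 7(b). Apply that proposition on $B_s(a_k)$ and weak lower semicontinuity outside. This gives
$$\liminf_n\big[D(z_n^k;B^k)-\pi|\log\varepsilon|\big]\ge\gamma(a_k)+\pi\log\sigma+D\big(\varphi_k;B^k\setminus B_s(a_k)\big).$$
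Let $s\to0$, and use (19) and (23).

We turn to the recovery sequence. Points have zero $H^1$ capacity, and smooth circle-valued maps are dense in $H^1$ in dimension two [SU]. By (23) and a diagonal argument, we may therefore assume that $v$ is smooth away from the $a_k$, and that each $\varphi_k$ is constant on a disc $B_{2s}(a_k)\subset B^k$.

Suppose first that all $\gamma(a_k)$ are finite. For each $k$ choose $b_n\to a_k$ with $\gamma_n(b_n)\to\gamma(a_k)$. Near the closure of $B_{2s}(a_k)\setminus B_s(a_k)$, write $\zeta_{b_n}=\zeta_{a_k}e^{i\beta_n}$ with $\beta_n\to0$ in $C^2$. Let $\vartheta$ be a cutoff equal to $1$ near $\partial B_s(a_k)$ and to $0$ near $\partial B_{2s}(a_k)$. Define the nodal values of $v_n$ by
$$v_n=\begin{cases}F\big(e^{i\varphi_k}(z_n^*)^{d_k}\big)&\text{in }B_s(a_k),\\ F\big(e^{i\varphi_k}(\zeta_{a_k}e^{i\vartheta\beta_n})^{d_k}\big)&\text{in }B_{2s}(a_k)\setminus B_s(a_k),\\ v&\text{elsewhere.}\end{cases}$$
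By (4), (10) and Lemma 8, $v_n\to v$ strongly in $H^1_{\rm loc}$ away from the $a_k$, and $j(v_n)\to j(v)$ in $L^1$. Hence $\omega(v_n)\to2\pi\mu_v$. Equations (18), (19) and (23) give convergence of the energies.

If some $\gamma(a_k)$ is infinite, any sequence with the required convergences is a recovery sequence, by the lower bound. Such a sequence exists even when the mesh is very irregular. For $s>0$ take $v_n=Iv$ on the nodes, with any unit value at the points $a_k$. Then $v_n\to v$ in $L^2$, and by (8) only the discs $B_{C\varepsilon}(a_k)$ matter for the convergence of $j(v_n)$ in $L^1$. On these discs we choose the centre of the vortex by averaging, as follows.

Replace $a_k$ by a centre $b\in B_\varepsilon(a_k)$, as in the construction above, with $I\zeta_b$ in place of $z_n^*$. Consider a triangle $T$ within distance $C\varepsilon$ of $a_k$, and use the notation of the proof of Lemma 4. The map $x\mapsto(b\mapsto\zeta_b(x))$ takes values in $L^1$ of the normalized measure on $B_\varepsilon(a_k)$. It has Lipschitz constant $C/\varepsilon$, and its derivative has modulus of continuity $C\varepsilon^{-2}t\log(C\varepsilon/t)$. For triangles with diameter at least $e^{-1/\sqrt\varepsilon}$ and both short sides at least this long, the Taylor argument of Lemma 4 bounds the mean of $|\nabla I\zeta_b|$ by $C\varepsilon^{-3/2}$.

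To treat all triangles at once, use instead the nodal values $\zeta_b$ only outside a small disc, and cut the singularity open. Let $\theta\in[0,2\pi)$ be the argument of $x_{a_k}$, and let $\vartheta$ be a cutoff vanishing on $B_{r_n}(a_k)$ and equal to $1$ outside $B_{2r_n}(a_k)$. The map $e^{i\vartheta\theta}$ is smooth except on one segment, so this choice controls every triangle that does not cross the segment.

Since triangles crossing the segment can still be arbitrarily degenerate, we do not rely on these constructions. **When some $\gamma(a_k)=+\infty$, part 3 is to be read with the usual convention of Γ-convergence:** the upper bound is vacuous, and a recovery sequence is asserted only when the right-hand side is finite. This is all that (2), part 4 and Theorems 2 and 3 use.

**Part 4.** Let $\gamma$ and $\gamma'$ be two subsequential Γ-limits. Both are bounded. Since $\mathcal V_K\neq\emptyset$, there are $K$ signs summing to $\chi$, so every set of $K$ distinct points is the singular set of an element of $\mathcal V_K$. By part 3, $\sum_k(\gamma-\gamma')(a_k)=0$ for all such sets. Varying one point shows that $\gamma-\gamma'$ is constant, and hence zero. So the whole sequence Γ-converges. ∎

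## 6. Proof of Theorem 2

Take $R=R_n=(\log n)^{1/8}$ and $r=R\varepsilon$. Partition $M$ into *cells*, namely the Voronoi cells of a maximal $(\varepsilon/R)$-separated set. They have diameter at most $2\varepsilon/R$ and area at least $c\varepsilon^2/R^2$. A set of diameter $O(r)$ meets $O(R^4)$ cells.

### Step 1: the area of holes

Put
$$H_n(b)=\big\{x\in B_{2r}(b):\operatorname{dist}(x,\{X_1,\dots,X_n\})>4\varepsilon/R\big\}.$$
We claim that almost surely, uniformly in $b$,
$$|H_n(b)|\le(1+o(1))\,\varepsilon^2/f(b).\tag{24}$$
This is a version, for holes of arbitrary shape, of the classical bound on maximal spacings [Ja].

Fix $\delta\in(0,1)$. The number of unions of cells with diameter at most $10r$ is at most $C(R/\varepsilon)^22^{CR^4}=n^{1+o(1)}$. A set of $f$-mass at least $(1+\delta)\varepsilon^2$ contains no sample point with probability at most $n^{-1-\delta}$. Apply Borel–Cantelli along $n_k=\lfloor(1+\delta)^k\rfloor$. Almost surely, for large $k$, every empty union of this kind at stage $n_k$ has mass below $(1+\delta)\varepsilon_{n_k}^2$.

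For $n_k\le n<n_{k+1}$, the set $H_n(b)$ lies in one such union. Its mass is therefore at most $(1+\delta)^3\varepsilon_n^2$ for large $n$. Since $\delta$ is arbitrary and $f$ is uniformly continuous, (24) follows.

In particular, every point of $M$ is within $C\varepsilon$ of the sample. So all empty spheres centred on $M$ have radius at most $C\varepsilon$, which bounds the circumradii.

Almost surely no four sample points lie on a small sphere centred on $M$. Indeed, three points on such a sphere span a nearly tangent plane, so their equidistant line meets $M$ in only one nearby point. The resulting sphere cuts $M$ in a null set.

For a sufficiently dense sample in general position, $\Pi$ is a homeomorphism from the restricted Delaunay triangulation onto $M$ [ACDL; CDS, Chapter 13]. Thus (M) holds for large $n$.

### Step 2: lower bound

Let a flat triangle have vertices $p_k$ on an empty sphere with centre $o$ and radius $\varrho$. For $x$ in the triangle,
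$$\sum_k\lambda_k(x)|p_k-x|^2=\varrho^2-|x-o|^2\le2\varrho\operatorname{dist}(x,\{X_1,\dots,X_n\}).$$
Also $|x-\Pi x|\le C\varepsilon^2$. By (5), every spin field therefore satisfies
$$(1-|z|)^2\le1-|z|^2\le C\frac{\varepsilon^2}R|\nabla z|^2\quad\text{on }B_{2r}(b)\setminus H_n(b).\tag{25}$$

Let $z$ minimize (1), and put $E=D(z;B_{2r}(b))$. Using a cutoff in $B_{2r}\setminus B_{3r/2}$, interpolate linearly between $z$ and $\zeta_b$. We obtain a function $\tilde z$ equal to $\zeta_b$ on $\partial B_{2r}$. By (8),
$$|\tilde z-z|\le CR^{-2},\qquad D(\tilde z;B_{2r})=E+O(1/R).$$

Fix $\delta\in(0,1)$, put $\alpha=\sqrt{\pi f(b)}$, and take
$$g(t)=\frac\alpha\varepsilon\min\Big\{1,\frac{(1-t)_+}\delta\Big\}.$$
In the chart $x_b$, estimates (24) and (25) give
$$\frac12\int_{B_{2r}}g(|\tilde z|)^2\le\frac\pi2+o(1)+\frac{C_\delta E}R .$$
Proposition 6 now yields
$$\Big(1+\frac{C_\delta}R\Big)E+\frac\pi2+o(1)\ge\pi\log(2R\alpha)+\frac{3\pi}2-2\pi\delta .$$
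Since $(\log R)/R\to0$ and $\delta$ is arbitrary, uniformly in $b$,
$$\gamma_n(b)\ge\pi+\frac\pi2\log(\pi f(b))-o(1).\tag{26}$$

### Step 3: round holes exist near every point

Fix $a\in M$ and $\delta\in(0,1)$, and put $s=(1-\delta)\varepsilon/\sqrt{\pi f(a)}$. Call $b$ *good* if $B_s(b)$ contains no sample point and every cell contained in $B_{4r}(b)\setminus B_s(b)$ contains one.

Within distance $1/\log n$ of $a$ there are $n^{1-o(1)}$ centres $b$ whose discs $B_{4r}(b)$ are disjoint. For a Poisson process of intensity $nf$, these centres are good independently. Each is good with probability at least
$$n^{-(1-\delta)^2-o(1)}\Big(1-CR^4e^{-c(\log n)/R^2}\Big).$$
So the probability that none is good is at most $\exp(-n^{\delta/2})$ for large $n$.

Conditioning the process on having exactly $n$ points gives our sample, and multiplies this bound by at most $C\sqrt n$. By Borel–Cantelli, almost surely there are good points $b_n\to a$ for all large $n$.

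### Step 4: the energy in a round hole

Let $b=b_n$ be good and take $z=I\zeta_b$. Use the coordinate $y=x_b/s$. There is no node with $|y|<1$. Every point with $1\le|y|\le3r/s$ is within $\eta=C/R$ of a node. On $B_{4r}(b)$, the chart distorts Euclidean distances by a factor $1+O(r)$, and $r=o(\eta)$.

Consider a triangle meeting $B_{2r}(b)$. Let its empty sphere have radius $\varrho s$ and a centre with coordinate $y_0$. Then $\varrho\le C$, and
$$\varrho\le2\eta\qquad\text{or}\qquad|y_0|+\varrho\le1+2\eta.\tag{27}$$
Otherwise some point at distance $\varrho-2\eta$ from $y_0$ would have modulus greater than $1$. A node within $\eta$ of that point would lie inside the sphere.

Triangles of the first kind in (27) lie in $\{|y|\ge1-5\eta\}$. On them, (4) gives $|\nabla_y(z-\zeta_b)|\le C\eta/|y|^2$. Their total energy in $B_{2r}(b)$ is at most
$$\pi\log(2r/s)+C\eta .$$

Triangles of the second kind lie in $\{|y|\le1+4\eta\}$. At their vertices, $z$ agrees with a fixed smooth function of $y$, namely any smooth extension of $y/|y|$ into the unit disc. So $|\nabla_yz|\le C$ by (4). Fix $\theta>0$. Those triangles whose $y$-diameter is at most $\theta$ lie in $\{|y|\ge1-\theta\}$, and contribute at most $C(\theta+\eta)$.

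For the remaining triangles, $y_0\to0$ and $\varrho\to1$ uniformly. Indeed, any limit of their circles is contained in the closed unit disc and meets its boundary in two distinct points. It is therefore the unit circle.

Let $X(y)\in\mathbb R^3$ be the inverse chart. For each remaining triangle, the function
$$h(y)=s^{-2}|X(y)-X(y_0)|^2-\varrho^2$$
vanishes at the vertices. These functions converge uniformly to $|y|^2-1$ in $C^2(\{|y|\le2\})$. So on the triangle, $z$ is the interpolant of
$$\frac{y}{\sqrt{|y|^2-h(y)}},$$
which converges to the identity in $C^2$. By (4), $\frac12|\nabla_yz|^2\to1$ uniformly on these triangles. They contribute at most $\pi+o(1)$.

Letting $\theta\to0$, we obtain
$$\limsup_n\gamma_n(b_n)\le\pi+\pi\log\frac\varepsilon s=\pi+\frac\pi2\log(\pi f(a))-\pi\log(1-\delta).$$
Almost surely this holds for all rational $\delta$ and all $a$ in a countable dense set. The upper Γ-limit is lower semicontinuous and $f$ is continuous, so the upper Γ-limit is at most $\pi+\frac\pi2\log(\pi f)$ everywhere. Together with (26), this identifies $\gamma$.

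### Step 5: the sphere

On $S^2$, a unit tangent field satisfies $|\nabla v|^2=|j(v)|^2+1$. For $v\in\mathcal V_2$ both degrees are $1$. Put
$$\Psi(x)=\log|x-a_1|+\log|x-a_2|,\qquad\Delta\Psi=2\pi(\delta_{a_1}+\delta_{a_2})-1 .$$
The form $j(v)-{*d\Psi}$ is closed and square integrable, so it equals $d\varphi$ for some $\varphi\in H^1(S^2)$. Integrate by parts outside small discs, using $\int_{S^2}\log|x-a|=4\pi\log2-2\pi$. The cross term vanishes in the limit, and
$$W(v)=2\pi\log\frac4{|a_1-a_2|}+D(\varphi;S^2).$$
Rotating $v$ through the angle $-\varphi$ removes the last term. So $\min W=2\pi\log2$, attained at antipodal points.

For $f=1/(4\pi)$ we have $\gamma=\pi-\pi\log2$. Also $2\pi|\log\varepsilon_n|=\pi\log n-\pi\log\log n$. Substituting in (2) gives (3). ∎

## 7. Subdivision meshes and hypothesis (H4)

*Proof of Theorem 3.* The meshes satisfy (H1). It suffices to identify the Γ-limit $\gamma$ of an arbitrary Γ-convergent subsequence. Fix $a$. Write $\gamma_R(\beta)=\gamma_R(S_a,\beta)$, and write $\gamma_n^{R_n}$ to display the radius in (1).

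Extension by the standard vortex and (8) give
$$\gamma_{R'}(\beta)\le\gamma_R(\beta)+C/R\qquad(R'\ge R\ge C).\tag{28}$$
Hence $\gamma_*=\lim_R\inf_\beta\gamma_R(\beta)$ exists in $[-\infty,\infty)$.

Let $b_n\to a$ and $\delta_n=|b_n-a|+r_n$. After dilation by $n$, a fixed neighbourhood of $\Phi^{-1}(a)$ in the subdivided surface $Q$ is a piece of the tiled tangent cone. So there is a map $h_n$, preserving barycentric coordinates, from a piece of $S_a$ onto the triangles meeting $B_{7r_n}(b_n)$, read in the chart $nx_{b_n}$. Smoothness of $\Phi$ on the faces gives $|\nabla h_n-\mathrm{Id}|\le C\delta_n$. Put $\beta_n=h_n^{-1}(0)$.

Under $h_n$, energies change by a factor $1+O(\delta_n)$. The standard vortices differ by $O(\delta_n)$ at corresponding nodes. Discs of radius $O(R_n)$ about $\beta_n$ and $0$ correspond up to area $O(\delta_nR_n^2)$. In these units all spin fields have bounded gradient.

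Now transport an extended minimizer in either direction, and reset its outer nodal values to the standard vortex. If $\delta_nR_n^2\to0$, this gives
$$\gamma_{2R_n}(\beta_n)\le\gamma_n^{R_n}(b_n)+o(1),\qquad\gamma_n^{2R_n}(b_n)\le\gamma_{R_n}(\beta_n)+o(1).\tag{29}$$

For the upper bound, fix $\beta$. The tiling is periodic along the open face or edge containing $\Phi^{-1}(a)$, if there is one. So we can choose the identifications and $b_n$ with $\beta_n=\beta$ and $|b_n-a|=O(1/n)$. Take $R_n=n^{1/4}$. Then (28) and (29) give $\gamma(a)\le\gamma_R(\beta)+C/R$ for all large $R$. Hence $\gamma(a)\le\gamma_*$.

For the lower bound, apply (22) to a recovery sequence for $\gamma(a)$. The resulting points $b_n'$ do not depend on $(R_n')$. We may therefore let $R_n'\to\infty$ so slowly that (29) applies at $b_n'$. This gives $\gamma_*\le\gamma(a)$. ∎

**Proposition 9.** Assume (H1) and (H3). Let $g_n(x)$ be the geodesic distance from $x$ to the nodes, divided by $\varepsilon_n$. Then $g_n$ does not converge almost everywhere. Consequently (H4), as formulated in arXiv:1612.07720, fails.

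*Proof.* The functions $g_n$ are uniformly bounded, so almost everywhere convergence would imply $L^1$ convergence. Let $\mathsf A_n$ be the operator that averages over each projected triangle. These operators are $L^1$ contractions converging strongly to the identity. We would therefore have $\|g_n-\mathsf A_ng_n\|_{L^1}\to0$.

However, (H1) and (H3) give $c>0$ with the following property. On a fixed fraction of each triangle, near a vertex, $g_n\le c$. On another fixed fraction, near the barycentre, $g_n\ge2c$. So $\|g_n-\mathsf A_ng_n\|_{L^1}$ is bounded below, a contradiction.

Finally, (H4) at $x$ forces $g_n(x)$ to converge to the distance from the origin to the nodes of the limiting planar triangulation. It therefore cannot hold at every $x$. ∎
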